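# The Largest Gravitational Wave Background From Black Hole Evaporation in Standard and Non-Standard Cosmologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Primordial black holes that evaporate before nucleosynthesis leave a background of Hawking gravitons. Its spectrum depends on their masses and spins and on the unknown early expansion history. We bound this spectrum at every frequency, for all expansion histories and all mass functions above a minimal mass. The bound is a broken power law with slopes $4$, $5/2$ and $0$. For non-rotating holes all three coefficients are optimal, and we exhibit the cosmologies that approach them. For rotating holes the bound holds with explicit constants, and we also find the largest $\Delta N_{\rm eff}$ allowed by a given upper limit on the equation of state. It follows that kination and stiffer fluids cannot produce the large amplification reported in earlier work. For non-rotating holes heavier than one gram, the characteristic strain is at most a few times $10^{-36}$ at any frequency.

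## I. Introduction

Hawking radiation includes gravitons [1–3], which stream freely once emitted. Primordial black holes (PBHs) lighter than about $5\times10^8$ g disappear before big bang nucleosynthesis (BBN), but their gravitons survive as a stochastic background. Since the expansion history before BBN is unknown, it is natural to ask how loud this background can be at a given frequency in any cosmology.

Refs. [4–7] computed the spectrum for radiation and PBH domination, including rotation [6] and the scaling of the tails [7]. Ireland, Profumo and Scharnhorst [8] extended the calculation to early matter domination and to stiff fluids. They found that matter domination lowers both frequency and amplitude. They also reported that stiff fluids amplify the signal beyond the bound on $\Delta N_{\rm eff}$, and possibly into the reach of future detectors. Ref. [9] has since studied non-standard histories together with modified evaporation laws.

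A second line of work concerns the total graviton energy. Refs. [10–12] obtained it from the graviton branching fraction, assuming PBH domination. Ref. [13] showed that redshift during evaporation reduces the result for spinning holes. Extended distributions and superradiance are treated in Refs. [14–16]. All these calculations fix a family of histories and mass functions. Model-independent bounds are known for other graviton sources [17, 18], but we know of no frequency-resolved bound of this kind for PBH evaporation.

Here we optimize over histories and mass functions together, under the assumptions stated in Secs. II and III. The outcome has two parts:

1. The spectrum obeys
$$\Omega_{\rm GW}(f)\le\min\{C_4f^4,\;C_{5/2}f^{5/2},\;C_0\},\tag{1}$$
with the coefficients given in Eqs. (22)–(24). For Schwarzschild holes none of the three can be lowered. The middle branch is reached by a universe containing only holes of the minimal mass. No additional fluid and no spread in mass does better.

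2. If the equation of state satisfies $w\le w_+$, the total graviton energy obeys Eq. (29), and a fluid with $w=w_+$ is extremal. Even for $w_+\to\infty$, it cannot exceed the value obtained by ignoring redshift during evaporation. This excludes the amplification reported in Ref. [8].

The slope $5/2$ for emission during matter domination is elementary, and the role of the branching fraction in PBH domination is known [10–12]. What is new is that these quantities bound every history and every mass function, with optimal constants.

Sec. II describes the PBH population. Sec. III sets up the spectrum and treats PBH domination. Sec. IV proves the bounds and their optimality, and Sec. V discusses observations. We set $\hbar=c=1$ and $a=1$ today.

## II. PBH Formation & Evaporation

### A. PBH Formation

Let $dN$ be the comoving number density of holes, with any distribution of masses, spins and birth times subject to the following condition.

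**(F)** All holes form during an interval $-\Delta\le t\le0$, in which the total pressure is non-negative. At $t=0$ their masses lie in $[M_{\min},M_{\max}]$. At birth, denoted by a subscript $b$, each has at most a fraction $\gamma$ of the horizon mass:
$$GM_bH_b\le\gamma/2.\tag{2}$$

The abundance is unrestricted. As in Ref. [8], the holes are independent emitters that evaporate completely, and we neglect mergers, accretion and graviton rescattering.

### B. Hawking Evaporation & Black Hole Evolution

The mass loss and the graviton luminosity per logarithmic interval of emitted frequency $\omega_e$ are
$$\dot M=-\frac{\epsilon}{G^2M^2},\qquad \frac{dL_g}{d\ln\omega_e}=\frac{P(x)}{G^2M^2},\qquad x=GM\omega_e.\tag{3}$$
Here $\epsilon=\epsilon_g+\epsilon_v$, with $\epsilon_g=\int P\,d\ln x$. The remaining luminosity, $L_v=\epsilon_v/(GM)^2$, heats the Standard Model plasma.

For Kerr holes, $\epsilon$ and $P$ change as the spin decreases. We need only bounds that hold for every hole throughout its life:
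$$\epsilon_-\le\epsilon\le\epsilon_+,\qquad \epsilon_g\le b\,\epsilon,\qquad P(x)\le\hat P(x).\tag{4}$$
For Schwarzschild holes these are equalities. Summing the emission coefficients of Refs. [2, 19] over the Standard Model gives $\epsilon_v\simeq4.38\times10^{-3}$ and $\epsilon_g\simeq3.84\times10^{-6}$.

We define
$$\tau=\frac{G^2M_{\min}^3}{3\epsilon_+},\qquad \eta=\frac{\epsilon_-}{\epsilon_+},\qquad \delta=\frac{\max\{\Delta,\;GM_{\max}/\gamma\}}{\tau}.\tag{5}$$
The bounds below hold for every $\delta$, and are optimal as $\delta\to0$. This is the usual regime, because holes form much faster than they evaporate. For Schwarzschild holes with masses from $1$ g to $5\times10^8$ g, $\gamma=0.2$ and $\Delta\simeq GM_{\max}/\gamma$, one has $\delta\simeq0.02$. It falls as $M_{\min}^{-3}$.

### C. Greybody Factors

In terms of the absorption probabilities $\Gamma_{\ell m}$, the horizon angular velocity $\Omega_H$ and the temperature $T_{\rm BH}$,
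$$P=\frac{x^2}{\pi}\sum_{\ell,m}\frac{\Gamma_{\ell m}}{e^{(\omega_e-m\Omega_H)/T_{\rm BH}}-1}.$$
This function is $O(x^7)$ at small $x$ and decays exponentially at large $x$ [2, 3]. We make no blackbody approximation. The greybody factors enter through the finite constants
$$I=\int_0^\infty\!\hat P\,x^{-7/2}dx,\qquad K=\max_{X>0}X^{-3/2}\!\int_0^X\!\hat P\,x^{-7/2}dx,\qquad q=\max_{x>0}\frac{\hat P}{x^4},\tag{6}$$
and through one more. Let $\phi(x)$ be a continuous, single-peaked, rapidly decaying function with $P/\epsilon\le\phi$ at all times. Set
$$\bar\phi(y)=\frac1y\int_0^y\phi\,dx,\qquad \lambda=\max_y\bar\phi(y)=\bar\phi(y_*).\tag{7}$$
The Schwarzschild graviton spectrum is itself single-peaked [2, 6]. In that case we take $\phi=P/\epsilon$, and $\lambda\le\int\phi\,d\ln x=b$.

## III. Standard Cosmological Evolution

### A. Spectrum and Energy Budget

Let $\mathcal E(\omega)=d\rho_{\rm GW}/d\ln\omega$ today, so that $\Omega_{\rm GW}=\mathcal E/\rho_{\rm crit}$ and $\omega=2\pi f$. Redshifting Eq. (3) gives
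$$\mathcal E(\omega)=\int dN\int dt\,\frac{a\,P(x)}{G^2M^2},\qquad x=\frac{GM\omega}{a}.\tag{8}$$

We use three properties of the standard history. They will also be our only assumptions about non-standard ones.

**(H1)** The universe is flat and expanding, $H^2=8\pi G\rho/3$, and every component has non-negative energy density.

**(H2)** Energy given to the plasma dilutes no faster than radiation, so its density satisfies
$$a^4\rho_v(t)\ge\int dN\int^t aL_v\,dt'.\tag{9}$$
This follows from the usual continuity equation if no energy is drained from the plasma. Other sectors may inject any amount.

**(H3)** At some time after evaporation has ended, the plasma is thermal with $g$ relativistic degrees of freedom. Its comoving entropy does not decrease afterwards.

Successful BBN allows the choice $g=10.75$. One may take $g=106.75$ if the plasma is above the electroweak scale at some time after evaporation.

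At the time specified in (H3), $g(aT)^3\le g_0T_0^3$, where $T_0$ is the present photon temperature and $g_0=43/11$. Inserting this in Eq. (9),
$$\int dN\int aL_v\,dt\le\rho_\star\equiv\frac{\pi^2}{30}\,g\left(\frac{g_0}{g}\right)^{4/3}T_0^4.\tag{10}$$
We write $\Omega_\star=\rho_\star/\rho_{\rm crit}$. Equality holds if the holes are the only source of the plasma, $g$ is constant during evaporation, and entropy is conserved afterwards.

It is convenient to remove the dimensions. Let $\mu_0=\int M\,dN$ at $t=0$, and define
$$\rho_\tau=\frac{3}{8\pi G\tau^2},\quad a_c=\Big(\frac{\mu_0}{\rho_\tau}\Big)^{1/3},\quad s=\frac t\tau,\quad \alpha=\frac a{a_c},\quad m=\frac M{M_{\min}},\quad d\nu=\frac{M_{\min}}{\mu_0}\,dN.\tag{11}$$
A prime denotes $d/ds$, and $\mathcal H=\alpha'/\alpha$. Each hole has $m_0\equiv m(0)\ge1$, and $\int m_0\,d\nu=1$. Thus $\langle F\rangle=\int F\,m_0\,d\nu$ is the mass-weighted average.

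Eq. (3) gives $-1\le(m^3)'\le-\eta$. While a hole exists, we therefore have
$$m_0^3-s\le m^3\le m_0^3-\eta s\quad(s\ge0),\qquad \frac{|m'|}{m}\ge\frac{\eta}{3m^3},\qquad m_b^3\le(1+\delta)\,m_0^3.\tag{12}$$

At fixed observed frequency, $x=\kappa m/\alpha$ with $\kappa=GM_{\min}\omega/a_c$. Expansion and evaporation both decrease $x$, so each hole passes through its emission spectrum only once. Changing the integration variable in Eq. (8) from $s$ to $\ln x$ gives
$$\mathcal E=\frac{\rho_\tau a_c^4}{3\epsilon_+}\int d\nu\int ds\,\frac{\alpha P}{m^2}
=\frac{\rho_\tau a_c^4}{3\epsilon_+}\,\kappa^{5/2}\int d\nu\int_0^{x_b}\!W\,P\,x^{-7/2}dx,\tag{13}$$
where
$$W=\frac{m^{1/2}}{\alpha^{3/2}\left(\mathcal H+|m'|/m\right)}.\tag{14}$$
The dependence on cosmology is now contained in $W$, $a_c$ and $x_b$. We also introduce the scales
$$a_\star=\left[\frac{\rho_\star}{(1-b)\rho_\tau}\right]^{1/4},\qquad \omega_\star=2\pi f_\star=\frac{a_\star}{GM_{\min}}.\tag{15}$$

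### B. Black Hole Domination

Consider a universe that at $t=0$ contains only Schwarzschild holes of mass $M_{\min}$, with equality in Eq. (2). Then $m=\bar m(s)\equiv(1-s)^{1/3}$ for $s\le1$, and $\bar m=0$ afterwards. The Friedmann equation reads $(\alpha\alpha')^2=\mathcal U[\alpha]$, where
$$\mathcal U[\alpha](s)=\bar m\alpha+\int_0^s\alpha|\bar m'|\,ds'=\alpha(0)+\int_0^s\bar m\,\alpha'\,ds'.\tag{16}$$
The initial condition is $\alpha(0)^{3/2}=2\delta$.

In conformal time, $d\sigma=ds/\alpha$, the equation becomes $d^2\alpha/d\sigma^2=\bar m/2$, with $d\alpha/d\sigma=\alpha(0)^{1/2}$ initially. This is regular at $\alpha(0)=0$. Let $\bar\alpha(s)$ be the limiting solution for $\delta\to0$, and define the pure number
$$u=\int_0^1\bar\alpha\,|\bar m'|\,ds.$$

We need three facts about $\bar\alpha$. First, $(\bar\alpha^2)'=2\,\mathcal U[\bar\alpha]^{1/2}$ is non-decreasing. So $\bar\alpha^2$ is convex and vanishes at the origin, which gives
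$$\bar\alpha(cs)\ge c^{1/2}\bar\alpha(s)\qquad(c\ge1).\tag{17}$$

Second, Eq. (16) implies $\bar m\bar\alpha\le\mathcal U[\bar\alpha]\le\bar\alpha$. Integrating the Friedmann equation with these bounds, for $s\le1$,
$$\tfrac97\left[1-(1-s)^{7/6}\right]\le\bar\alpha^{3/2}\le\tfrac32s.\tag{18}$$
It follows that
$$0.97<\Big(\frac97\Big)^{2/3}\frac{\Gamma(9/7)\Gamma(5/3)}{\Gamma(41/21)}\le u\le\Big(\frac32\Big)^{2/3}\Gamma(4/3)\Gamma(5/3)<1.06.$$

Third, at $s=3/5$ we have $\bar m>0.73$, and Eq. (18) gives $\bar\alpha>0.89$. Since $\mathcal U$ is non-decreasing,
$$\mathcal U[\bar\alpha](s)>\tfrac12\qquad(s\ge3/5).\tag{19}$$

We can now bound the spectrum of this universe from below. Take $s\le\theta\ll1$. Then $\alpha^3\mathcal H^2=\mathcal U/\alpha=1+O(\theta)$ and $\alpha^{3/2}\le2\delta+3\theta/2$, so $W=1+O(\theta+\delta)$. Also $\alpha(\theta)^{3/2}\ge\theta$. Keeping only the emission from this interval,
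$$\mathcal E\ge\left[1-O(\theta+\delta)\right]\frac{\rho_\tau a_c^4}{3\epsilon}\,\kappa^{5/2}\int_{\kappa\theta^{-2/3}}^{\kappa(2\delta)^{-2/3}}P\,x^{-7/2}dx.\tag{20}$$
If Eq. (10) is saturated, then $u\,a_c^4\to a_\star^4$ as $\delta\to0$. For $\delta^{2/3}\ll f/f_\star\ll1$, we can choose $\theta$ so that the integral tends to $I$. Hence
$$\Omega_{\rm GW}\ge[1-o(1)]\,\frac{I\,\Omega_\star}{3\epsilon_v\,u^{3/8}}\left(\frac f{f_\star}\right)^{5/2}.\tag{21}$$

## IV. Non-Standard Cosmologies

We now allow any history satisfying (H1)–(H3). This includes matter domination by another species, stiff fluids, secondary inflation and any sequence of such phases. For every population satisfying (F) and Eq. (4), we will show that at all frequencies
$$\Omega_{\rm GW}\le\Lambda_4\,\frac{3\gamma K}{16\pi}\,\frac{\omega^4}{\rho_{\rm crit}},\tag{22}$$
$$\Omega_{\rm GW}\le\frac{\Lambda}{\langle m_0^{3/2}\rangle^{5/24}}\;\frac{I\,\Omega_\star}{3(1-b)\epsilon_+u^{3/8}}\left(\frac f{f_\star}\right)^{5/2},\tag{23}$$
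$$\Omega_{\rm GW}\le\frac{\lambda\,\Omega_\star}{1-b}.\tag{24}$$
The prefactors are
$$\Lambda=\max\{\eta^{-1/4},(1+\delta)^{1/6}\},\qquad \Lambda_4=\inf_{0<\theta<1}\left[\frac{(1+\delta)^{1/3}}{(1-\theta)^{1/6}}+\frac{8q\delta}{9K\theta}\right]=1+O(\sqrt\delta).$$
Since $\langle m_0^{3/2}\rangle\ge1$, these three inequalities give Eq. (1).

### A. Comparison With Black Hole Domination

During formation the pressure is non-negative, so $a^3\rho$ is non-increasing and is at least $\mu_0$. After formation, let $\mu(s)=\int m\,d\nu$. Eq. (12) gives $m\ge m_0\bar m$, and so $\mu\ge\bar m$. By (H1),
$$\alpha^3\mathcal H^2\ge1\quad(s\le0),\qquad \alpha^3\mathcal H^2\ge\mu\ge\bar m\quad(s\ge0).\tag{25}$$

The emitted radiation also gravitates. Including it through (H2) and integrating by parts, for $s\ge0$,
$$(\alpha\alpha')^2\ge\alpha\mu+\int_0^s\alpha|\mu'|\,ds'=\alpha(0)+\int_0^s\mu\,\alpha'\,ds'\ge\mathcal U[\alpha].$$
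The first form in Eq. (16) shows that $\mathcal U$ is an increasing functional of $\alpha$.

Initially $\alpha(0)>0=\bar\alpha(0)$. Suppose that the two functions first meet at $s_1$. Then $\alpha\alpha'\ge\bar\alpha\bar\alpha'$ on $[0,s_1]$, so $\alpha(s_1)^2-\bar\alpha(s_1)^2\ge\alpha(0)^2>0$, a contradiction. Therefore
$$\alpha\ge\bar\alpha,\qquad \alpha^4\mathcal H^2\ge\mathcal U[\bar\alpha]\qquad(s\ge0).\tag{26}$$

This limits the abundance. By Eq. (12), a hole reaches the mass $ym_0$ no earlier than $s=m_0^3(1-y^3)$. Eqs. (26) and (17) then give
$$\int_0^\infty\alpha|m'|\,ds\ge m_0\int_0^1\bar\alpha\big(m_0^3(1-y^3)\big)\,dy\ge u\,m_0^{5/2}.$$
At least a fraction $1-b$ of this energy enters the plasma. Summing over holes and using Eq. (10), with $\mu_0a_c=\rho_\tau a_c^4$, we obtain
$$u\,\langle m_0^{3/2}\rangle\,a_c^4\le a_\star^4.\tag{27}$$

### B. Bounds on the Spectrum

**Intermediate frequencies.** The main step is an estimate valid for every hole at every time:
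$$W\le\Lambda\,m_0^{5/4}.\tag{28}$$
We prove it in three time intervals.

(i) For $s\le0$, Eqs. (25) and (12) give $W\le m_b^{1/2}\le(1+\delta)^{1/6}m_0^{1/2}$.

(ii) For $0\le s\le3/5$, put $Y=m_0^3/\eta\ge1$. The same equations give
$$W^6\le\frac{m^3}{\bar m^3}\le\eta\,\frac{Y-s}{1-s}\le\eta\,\frac{5Y-3}{2}\le\eta\,Y^{5/2}.$$
The last step is Bernoulli's inequality. Hence $W\le\eta^{-1/4}m_0^{5/4}$.

(iii) For $s\ge3/5$, the light holes may already have disappeared, and we use their radiation instead. By Eqs. (26), (19) and (12), the denominator of $W$ is at least $A+B$, where
$$A=(2\alpha)^{-1/2},\qquad B=\frac{\eta\,\alpha^{3/2}}{3m^3}.$$
The weighted arithmetic–geometric mean inequality eliminates the unknown scale factor:
$$A+B\ge\tfrac43A^{3/4}(3B)^{1/4}=\tfrac43\,2^{-3/8}\,\eta^{1/4}m^{-3/4}.$$
Since $\tfrac43\,2^{-3/8}>1$, we find $W\le\eta^{-1/4}m^{5/4}\le\eta^{-1/4}m_0^{5/4}$. This completes the proof of Eq. (28).

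Inserting Eq. (28) in Eq. (13),
$$\mathcal E\le\frac{\rho_\tau}{3\epsilon_+}\,a_c^{3/2}\,(GM_{\min}\omega)^{5/2}\,\Lambda I\,\langle m_0^{1/4}\rangle.$$
Jensen's inequality gives $\langle m_0^{1/4}\rangle\le\langle m_0^{3/2}\rangle^{1/6}$. Eq. (27) gives $a_c^{3/2}\le a_\star^{3/2}\big(u\langle m_0^{3/2}\rangle\big)^{-3/8}$. Combining them yields Eq. (23).

The negative exponent $1/6-3/8=-5/24$ has a simple meaning. Heavier holes can raise $W$, but they also heat the plasma later, and the resulting dilution outweighs the gain.

**Low frequencies.** Eq. (13) can be rewritten as
$$\frac{\mathcal E}{\omega^4}=\frac{3}{8\pi}\,\frac{GM_{\min}}{\tau}\,\kappa^{-4}\int d\nu\int ds\,\frac{\alpha P}{m^2}.$$
We split the time integral at $s=\theta\in(0,1)$.

For $s\le\theta$, Eq. (25) gives $W\le m_b^{1/2}(1-\theta)^{-1/6}$. The remaining $x$ integral in Eq. (13) is at most $Kx_b^{3/2}$. At birth, Eqs. (25) and (2) imply
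$$x_b^{3/2}=\left(\frac{\kappa m_b}{\alpha_b}\right)^{3/2}\le(\kappa m_b)^{3/2}\,\mathcal H_b\le\kappa^{3/2}m_b^{1/2}\,\frac{\gamma\tau}{2GM_{\min}}.$$
Also $\int m_b\,d\nu\le(1+\delta)^{1/3}$. The early contribution to $\mathcal E/\omega^4$ is therefore at most
$$\frac{3\gamma K}{16\pi}\,(1+\delta)^{1/3}(1-\theta)^{-1/6}.$$

For $s\ge\theta$, we use $P\le qx^4$, which gives
$$\kappa^{-4}\int d\nu\,\frac{\alpha P}{m^2}\le q\,\frac{M_{\max}}{M_{\min}}\,\frac{\mu}{\alpha^3}.$$
Since $\mu$ is non-increasing, Eq. (25) integrates to $\alpha^{3/2}\ge\tfrac32s\mu^{1/2}$. Thus $\mu/\alpha^3\le4/(9s^2)$, and the late contribution is at most
$$\frac{3\gamma}{16\pi}\,\frac{8q\delta}{9\theta}.$$
Adding the two contributions proves Eq. (22).

This branch does not involve the entropy of the plasma. It says that the graviton occupation number, $\pi^2\mathcal E/\omega^4$, never exceeds $3\pi\gamma K\Lambda_4/16$.

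**High frequencies.** The function $y^2\bar\phi'(y)=y\phi(y)-\int_0^y\phi\,dx$ starts at zero, rises while $\phi$ rises, and then falls to a negative limit. Hence $\bar\phi$ is non-decreasing up to $y_*$, and $\phi\le\phi(y_*)=\lambda$ beyond it.

Define $\Phi(x)=\lambda-\bar\phi(x)$ for $x\le y_*$, and $\Phi=0$ otherwise. Then $\Phi\ge0$ and $d\Phi/dx\le0$. Along the history of one hole, the quantity $V=aM\,\Phi(x)$ satisfies
$$\dot V=\dot aM\left(\Phi-x\frac{d\Phi}{dx}\right)-a|\dot M|\,\frac{d(x\Phi)}{dx}\;\ge\;a|\dot M|\,(\phi-\lambda).$$
Here we used $d(x\Phi)/dx=\lambda-\phi$ for $x<y_*$, and $\phi\le\lambda$ for $x>y_*$.

Since $V\ge0$ at birth and $V=0$ at the end of evaporation, $\int a\phi\,|dM|\le\lambda\int a\,|dM|$. Eqs. (8) and (10) now give
$$\mathcal E\le\int dN\int a\phi\,|dM|\le\lambda\int dN\int a\,|dM|\le\frac{\lambda\rho_\star}{1-b},$$
which is Eq. (24).

### C. Optimality

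Take Schwarzschild holes and $\delta\to0$, so that $\Lambda,\Lambda_4\to1$. We assume that the plasma has the same $g$ throughout evaporation. For PBH domination this holds with $g=106.75$ when $M_{\min}\lesssim10^4$ g. Each branch is then approached by an admissible cosmology.

**For $\delta^{2/3}f_\star\ll f\ll f_\star$,** the lower bound (21) coincides with the upper bound (23).

**For $f\ll\delta^{2/3}f_\star$,** add a small vacuum energy to the universe of Sec. III B. Let it dominate after evaporation and then decay into the plasma. By choosing its duration we can lower $a_c$ by any factor. We can thus set $\kappa(2\delta)^{-2/3}$ equal to the value of $X$ that maximizes Eq. (6).

With $\theta=\sqrt\delta$, the integral in Eq. (20) becomes $[1-o(1)]K\kappa^{3/2}/(2\delta)$. This gives $\mathcal E/\omega^4\ge[1-o(1)]\,3\gamma K/16\pi$, matching Eq. (22).

**For $f\gg f_\star$,** take identical holes, no initial plasma, and a fluid with $w=2/(3\zeta)-1$. Choose
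$$\alpha_1=\left(\frac{f}{y_*f_\star}\right)^{4/3}\gg1,\qquad \zeta=\alpha_1^{-3/4}\ll1,$$
and normalize the history so that $\alpha\simeq\alpha_1(s+\delta)^\zeta$. The holes and their products make up a fraction at most of order $\zeta^{-2}\alpha_1^{-3}\ll1$ of the density during evaporation, so this history is self-consistent.

As $\zeta\to0$ the scale factor becomes constant during evaporation. Equality in Eq. (10) fixes it at $a=a_\star\alpha_1^{3/4}$, so that $GM_{\min}\omega/a=y_*$. Eq. (8) then tends to $\bar\phi(y_*)\rho_\star/(1-b)$, matching Eq. (24). This construction works as long as the final plasma density, $\rho_\tau/\alpha_1^3$, is high enough for (H3). For $M_{\min}=1$ g that allows about seven decades above $f_\star$.

Finally, a late dilution by a factor $D$ maps $\mathcal E(\omega)$ to $D^{-4}\mathcal E(D\omega)$. The largest attainable $\mathcal E/\omega^4$ is therefore non-increasing in $\omega$. It follows that Eq. (1) is also attained up to a constant factor in the two crossover regions.

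### D. Generalized Equation of State

We turn to the total energy, for which we obtain an optimal bound for rotating holes as well. Suppose that the total equation of state obeys $w\le w_+$ during evaporation. Set $\zeta=2/[3(1+w_+)]$, with $\zeta=0$ if there is no restriction. For each hole let $\tilde t=t-t_b+\zeta/H_b$, and define
$$B_\zeta=\sup_{\text{holes},\;t_1}\;\frac{\int_{t_1}\tilde t^{\,\zeta}L_g\,dt}{\int_{t_1}\tilde t^{\,\zeta}L_v\,dt}.$$
Both integrals run from a time $t_1$ in the life of the hole to the end of its evaporation. We claim that
$$\rho_{\rm GW}\le B_\zeta\,\rho_\star,\qquad\text{that is,}\qquad \Delta N_{\rm eff}\le\frac{43}{7}\left(\frac{10.75}{g}\right)^{1/3}B_\zeta.\tag{29}$$

For $\zeta>0$, the equation $\dot H=-\tfrac32(1+w)H^2$ gives $d(H^{-1})/dt\le1/\zeta$. Hence $H\ge\zeta/\tilde t$, and $a/\tilde t^{\,\zeta}$ is non-decreasing. The last statement also holds for $\zeta=0$.

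A positive non-decreasing function is a positive superposition of step functions. Applying the definition of $B_\zeta$ to each step gives $\int aL_g\,dt\le B_\zeta\int aL_v\,dt$. Summing over holes and using Eq. (10) proves the first form of Eq. (29). The second follows from $\Delta N_{\rm eff}=\tfrac87(11/4)^{4/3}\rho_{\rm GW}/\rho_\gamma$. The same step-function argument shows that $B_\zeta\le B_0$.

Kerr holes spin down, and the ratio $L_g/L_v$ decreases as they do so, according to the numerical results of Ref. [3]. The supremum over $t_1$ is then reached at birth. For identical holes and $w_+>1/3$, Eq. (29) is saturated in the limit in which a fluid with $w=w_+$ dominates throughout evaporation and the holes produce all of the plasma. In particular, kination is the best history with $w\le1$.

For Schwarzschild holes, $B_\zeta=\epsilon_g/\epsilon_v\simeq8.8\times10^{-4}$ for every $\zeta$. Thus $\Delta N_{\rm eff}\lesssim0.0054$ in every admissible cosmology, and $\Delta N_{\rm eff}\lesssim0.0025$ if $g=106.75$.

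For Kerr holes, $B_0$ is the ratio of the lifetime energies emitted in gravitons and in Standard Model particles. This is the quantity computed in Ref. [12], Eqs. (18)–(19). Ref. [13] showed that it overestimates the signal in PBH domination. Eq. (29) shows that it is the supremum over all histories.

Ref. [12] finds that, with this ratio, near-extremal holes conflict with the Planck limits only for $M\gtrsim10^8$ g, where $g$ is small. The stiff benchmarks of Ref. [8] have spin $0.999$ and masses of $1$ g and $10^4$ g. They satisfy (H1)–(H3) with $g=106.75$, so they cannot violate those limits, however long or stiff the early phase is.

The amplification reported in Ref. [8] is therefore incompatible with the evolution equations used there. A stiff fluid does boost the gravitons relative to the total density. It boosts the plasma emitted with them by the same factor, and that plasma fixes the redshift to today.

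## V. Discussion, Observational Prospects, and Conclusions

For Schwarzschild holes with $g=106.75$ and $\delta\ll1$, we have $\Omega_\star h^2\simeq1.6\times10^{-5}$ and
$$f_\star\simeq1.5\times10^{14}\,{\rm Hz}\,\left(\frac{M_{\min}}{1\,{\rm g}}\right)^{1/2}.$$
Using $\lambda\le b$, Eqs. (22)–(24) become
$$\Omega_{\rm GW}h^2\lesssim\min\left\{2.2\times10^{-17}\,\gamma\,\frac{K}{10^{-4}}\Big(\frac{f}{\rm GHz}\Big)^4,\;\;1.2\times10^{-7}\,\frac{I}{10^{-4}}\Big(\frac f{f_\star}\Big)^{5/2},\;\;1.4\times10^{-8}\right\}.\tag{30}$$
We have not evaluated $I$ and $K$ from greybody tables. Replacing the narrow graviton spectrum [2] by a line at $x\simeq0.35$ gives the estimates $I\approx5\times10^{-5}$ and $K\approx3\times10^{-4}$. None of the proofs depends on these estimates.

The characteristic strain is $h_c^2=3H_0^2\Omega_{\rm GW}/(2\pi^2f^2)$. The minimum of the last two entries of Eq. (30) is at most their geometric mean with weights $4/5$ and $1/5$, which scales as $f^2$. At every frequency, therefore,
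$$h_c\lesssim2.5\times10^{-36}\left(\frac{I}{10^{-4}}\right)^{2/5}\left(\frac{1\,{\rm g}}{M_{\min}}\right)^{1/2}.\tag{31}$$
Taking $g=10.75$ raises this by a factor of $1.2$.

For near-extremal spin, the emission enhancements of Ref. [3] give $\epsilon_+\approx0.2$, $b\approx0.5$ and $\Lambda\approx2.6$. A line estimate at $x\sim1$ then raises Eq. (31) by roughly two orders of magnitude. The best projected sensitivities considered in Ref. [8] are near $10^{-30}$, well above both values for $M_{\min}\ge1$ g.

The results have definite limits. For rotating holes, the constants in Eqs. (22)–(24) are upper bounds that we have not shown to be optimal. Optimality refers to the independent-emitter description of Sec. II. The bounds concern Hawking gravitons only, and not the waves produced by PBH formation, mergers or density fluctuations. They do not cover holes that survive BBN, modified gravity, or a transfer of plasma energy to a hidden sector.

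Within this framework, the largest possible Schwarzschild signal is now determined asymptotically on each of its three branches. Below the peak, black hole domination is already optimal, with late dilution at the lowest frequencies. Stiff fluids can move the peak to higher frequency and reduce the redshift loss during evaporation, but only up to Eqs. (24) and (29). A background measured above Eq. (1) would require either another source or a failure of one of the stated assumptions.
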